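# A short proof of the optimal gradient estimate for perfect conductors with $C^{1,\alpha}$ boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a one-page proof of the Chen–Li–Xu pointwise bound for the electric field between two nearly touching $C^{1,\alpha}$ perfect conductors. It uses one truncation of the solution, one explicit harmonic barrier, and the textbook gradient estimate near a single boundary. In dimension two the inequality as originally stated omits a remainder term and is false without it. We prove it with the optimal remainder, which also gives the original inequality on the largest possible range, up to a constant factor. Separate short arguments treat other shapes and the lower bound.

## 1. Introduction

### The setting

We use the setting of Chen, Li and Xu [CLX]. All references to that paper are to its December 2019 arXiv version.

Let $n\ge2$ and $0<\alpha<1$, and write $x=(x',x_n)$. Let $D\subset\mathbb R^n$ be a bounded open set with $C^{1,\alpha}$ boundary. Let $D_1^0\subset\{x_n>0\}$ and $D_2^0\subset\{x_n<0\}$ be $C^{1,\alpha}$ domains, compactly contained in $D$, whose closures meet exactly at the origin. For small $\varepsilon>0$ put
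$$D_1=D_1^0+(0',\tfrac\varepsilon2),\qquad D_2=D_2^0-(0',\tfrac\varepsilon2),\qquad \Omega=D\setminus\overline{D_1\cup D_2}.$$

For $t\le 2R$, the *neck*
$$\Omega_t=\{x:\ |x'|<t,\ -\tfrac\varepsilon2+h_2(x')<x_n<\tfrac\varepsilon2+h_1(x')\}\subset\Omega$$
is bounded above by $\partial D_1$ and below by $\partial D_2$. Here $h_1\ge0\ge h_2$ are $C^{1,\alpha}$ functions with
$$h_i(0')=0,\qquad \kappa_0|x'|^\alpha\le|\nabla h_i(x')|\le\kappa_1|x'|^\alpha\quad(|x'|<2R),\tag{1}$$
where $\kappa_0,\kappa_1>0$. The width of the neck is $\delta(x')=\varepsilon+h_1(x')-h_2(x')$.

Given $\varphi\in C^{1,\alpha}(\partial D)$, let $u\in H^1(D)\cap C^1(\overline\Omega)$ solve the perfect conductivity problem
$$\Delta u=0\ \text{in }\Omega,\qquad u=C_i\ \text{on }\overline{D_i},\qquad \int_{\partial D_i}\partial_\nu u=0,\qquad u=\varphi\ \text{on }\partial D.\tag{2}$$
The potentials $C_1,C_2$ are among the unknowns, and $\partial_\nu u$ is taken from $\Omega$. Set
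$$M=\|\varphi\|_{L^\infty(\partial D)},\qquad \rho=\begin{cases}\varepsilon^{\alpha/(1+\alpha)},&n=2,\\ 1,&n\ge3.\end{cases}$$
The positive constants $c,C$ depend on the fixed geometry, but not on $\varepsilon$ or $\varphi$.

**Theorem 1.** *For small $\varepsilon>0$ and all $x\in\Omega_R$,*
$$|\nabla u(x)|\le \frac{CM\rho}{\varepsilon+|x'|^{1+\alpha}}+CM\exp\Big(-\frac{c}{(\varepsilon+|x'|^{1+\alpha})^{\alpha/(1+\alpha)}}\Big).\tag{3}$$
*In $\Omega\setminus\Omega_R$ we have $|\nabla u|\le C\|\varphi\|_{C^{1,\alpha}(\partial D)}$.*

*Consequently $\|\nabla u\|_{L^\infty(\Omega)}\le C\rho\,\varepsilon^{-1}\|\varphi\|_{C^{1,\alpha}(\partial D)}$, and*
$$|\nabla u(x)|\le \frac{CM\rho}{\varepsilon+|x'|^{1+\alpha}}\tag{4}$$
*holds in all of $\Omega_R$ if $n\ge3$, and in $\Omega_R\cap\{|x'|\le c|\log\varepsilon|^{-1/\alpha}\}$ if $n=2$.*

The main theorem of [CLX], their Theorem 1.1, asserts the bound outside the neck together with (4), with $\|\varphi\|_{C^{1,\alpha}}$ in place of $M$. It states (4) in all of $\Omega_R$ also for $n=2$. **That literal two-dimensional statement is false.** Their argument gives (4) plus a bounded term, which its last line absorbs even though $\rho\to0$. Estimate (3) implies this corrected statement. Section 3 gives a counterexample to the literal one, and shows that the remainder in (3) and the range in (4) are optimal up to constants.

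### Previous proofs

Bao, Li and Yin [BLY] found the optimal rates for $\sup|\nabla u|$ for $C^{2,\alpha}$ inclusions in all dimensions. They write $u=C_1v_1+C_2v_2+v_0$ and estimate the coefficients of a linear system for $C_1,C_2$. Sherman and Weinkove [SW] give a concise account of this method and extend it to much more general smooth shapes. These are sup-norm estimates.

The pointwise $C^{1,\alpha}$ estimate of [CLX] uses the same decomposition. It compares $v_1$ with an approximate solution by means of Hölder seminorm computations, an energy iteration in two regimes, and De Giorgi–Nash and Campanato estimates. It also quotes flux bounds from [BLY] and the narrow-region theorem of [LLBY].

Dong, Yang and Zhu [DYZ] treat the $p$-Laplacian with $C^2$ inclusions. Dong and Xu [DX] extend their method to $C^{1,\alpha}$ and partially flat inclusions, and the exponential remainder in (3) already appears there. These proofs avoid the linear decomposition. They use an energy iteration for the remainder. To estimate $C_1-C_2$ they use a Hölder estimate for the gradient along the neck, an expansion of the gradient, and convergence of fluxes to those of the touching problem. They also obtain nonlinear and asymptotic results that we do not pursue.

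### What is new

The main contribution is the proof, which makes two replacements.

* **The bound for $|C_1-C_2|$ comes from one test function**, a cutoff times the truncation of $u$ between $C_1$ and $C_2$. No decomposition, limit problem, or gradient estimate in the neck is needed for it. To my knowledge this argument has not been used for this problem.
* **One application of the maximum principle replaces the energy iteration.**

The other ingredients are known. Bounding the gradient by the oscillation at the scale of the gap follows [DYZ, Proposition 2.2]. Bounding energy from below along vertical segments is as in [BLY, SW]. The barrier is the classical Phragmén–Lindelöf function for a slab.

### The one regularity fact used

Let $0<r\le1$. Let $G$ be either a ball $B_r(z)$, or the part of $B_r(z)$ on one side of the graph of a function $h$ with $\|\nabla h\|_{C^{0,\alpha}}\le\Lambda$. Assume $z\in G$. If $v\in C^1(\overline G)$ is harmonic in $G$ and constant on the graph, then
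$$|\nabla v(z)|\le \frac{C(n,\alpha,\Lambda)}{r}\,\operatorname*{osc}_G v.\tag{S}$$
The same bound holds for $r^\alpha[\nabla v]_{C^{0,\alpha}(G\cap B_{r/2}(z))}$. If instead $v=g$ on the graph, add $\|g\|_{C^{1,\alpha}}$ to the oscillation.

For $r=1$ these are the standard interior and boundary estimates; see [GT, Theorem 2.10 and §8.11, in particular Corollary 8.36]. The general case follows by dilation, which does not increase $\Lambda$. Note that (S) involves only one boundary and no narrow region.

## 2. Proof of Theorem 1

**Step 0. Geometry.** Hypothesis (1) gives
$$|h_i(x')|\le \kappa_1|x'|^{1+\alpha}\quad(|x'|<2R),\qquad |h_i(x')|\ge c|x'|^{1+\alpha}\quad(|x'|\le R).\tag{5}$$
The first bound follows by integration. For the second, let $t=|x'|>0$ and $\mu=\frac12\kappa_0(t/2)^\alpha$. On the ball $|y'-x'|\le t/2$ we have $|\nabla h_i|\ge2\mu$. So $|h_i(y')|+\mu|y'-x'|$ attains its minimum on the boundary of this ball, and therefore $|h_i(x')|\ge\mu t/2$.

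Thus $\delta(x')\asymp\varepsilon+|x'|^{1+\alpha}$ for $|x'|\le R$, and polar coordinates give
$$I:=\int_{|x'|<R}\frac{dx'}{\delta(x')}\asymp\frac1\rho.\tag{6}$$

**Step 1. The solution is bounded.** Let $H$ be the space of functions in $H_0^1(D)$ that are constant on each $D_i$. Integration by parts in (2) gives
$$\int_D\nabla u\cdot\nabla\psi=0\qquad(\psi\in H).\tag{7}$$
Taking $\psi=(\pm u-M)^+$ shows that $|u|\le M$.

**Step 2. The potential difference.** Put
$$a=\min(C_1,C_2),\qquad b=\max(C_1,C_2),\qquad T=\min\{(u-a)^+,\,b-a\}.$$
Fix a nonnegative $\eta\in C_c^\infty(D)$, independent of $\varepsilon$, that equals $1$ within a fixed distance of $D_1\cup D_2\cup\Omega_R$. The support of $\nabla\eta$ stays a fixed distance from $\partial\Omega$, so $|\nabla u|\le CM$ there by the interior estimate.

Along each vertical segment across the neck, $T$ changes by $b-a$. Also $|\nabla T|^2=\nabla u\cdot\nabla T$ almost everywhere. Apply Cauchy–Schwarz on these segments, and then (7) with $\psi=\eta T$:
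$$(b-a)^2I\le\int_D\eta|\nabla T|^2=-\int_D T\,\nabla u\cdot\nabla\eta\le CM(b-a).$$
Hence
$$b-a\le CM/I\le CM\rho.\tag{8}$$

**Step 3. Inside the neck.** Fix $z\in\Omega_R$ and define $s>0$ by $s^{1+\alpha}=\varepsilon+|z'|^{1+\alpha}$. Then $|z'|\le s<2R$ for small $\varepsilon$. Let
$$U=\{x\in\Omega_{2R}:|x'-z'|<s/2\}.$$
By (5), there is a fixed $K$ such that $|x_n|\le Ks^{1+\alpha}=:1/\lambda$ in $U$. Define
$$\beta(x)=4\cos(\lambda x_n)\sum_{j=1}^{n-1}\cosh\big(\lambda(x_j-z_j)\big),\qquad \theta=\exp\Big(-\frac{\lambda s}{2\sqrt n}\Big).$$

The function $\beta$ is harmonic. It is positive on $\overline U$, where $\cos(\lambda x_n)\ge\frac12$. On the top and bottom of $U$ we have $a\le u\le b$. On the lateral side, some $|x_j-z_j|$ is at least $s/(2\sqrt n)$, so $\theta\beta\ge1$ there. Since $|u|,|a|,|b|\le M$, the maximum principle gives
$$a-2M\theta\beta\le u\le b+2M\theta\beta\qquad\text{in }U.\tag{9}$$

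Let $r=c_1s^{1+\alpha}$, with $c_1$ a small fixed constant such that $r\le\min\{1,s/2,1/\lambda\}$. If $B_r(z)$ met both graphs, we would have $\delta(z')\le2(1+L)r$, where $L$ bounds their Lipschitz constants. Since $\delta(z')\asymp s^{1+\alpha}$, this is impossible for small $c_1$.

So (S) applies on $G=B_r(z)\cap U$. On this set $\beta\le C$. By (9) and (8),
$$|\nabla u(z)|\le C\,\frac{b-a+M\theta}{s^{1+\alpha}}\le CM\,\frac{\rho+\theta}{s^{1+\alpha}}.$$
As $\lambda s=s^{-\alpha}/K$, we have $\theta s^{-1-\alpha}\le Ce^{-c/s^\alpha}$. This proves (3).

**Step 4. Outside the neck.** The limiting inclusions touch only at the origin. Hence there is a fixed $r_0>0$ such that, for $z\in\Omega\setminus\Omega_R$, the ball $B_{r_0}(z)$ meets $\partial\Omega$ in at most one $C^{1,\alpha}$ graph. Step 1 and (S) give $|\nabla u(z)|\le C\|\varphi\|_{C^{1,\alpha}(\partial D)}$.

The sup-norm bound follows because $\rho/\varepsilon\ge1$. Finally, (3) implies (4) wherever $e^{-c/s^\alpha}\le\rho$. This always holds if $n\ge3$. If $n=2$, it holds when $s^\alpha\le c/|\log\varepsilon|$, which covers the stated range after the constant is decreased. ∎

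The proof of the main theorem is now complete. The remaining sections are complements to it.

## 3. The remainder is necessary when $n=2$

**Proposition 2.** *For each $\alpha\in(0,1)$ there are a planar configuration as in Section 1 and a constant $A$ with the following property. For $\varphi=x_1$, all small $\varepsilon$ and all $0<t<R$,*
$$\sup_{x_2:\,(t,x_2)\in\Omega_R}|\nabla u(t,x_2)|\ge e^{-A/t^\alpha}.\tag{10}$$

*Proof.* Take $D=B_4(0)$, $R=1/4$, and
$$D_1^0=\{|x_1|^{1+\alpha}+|x_2-1|^{1+\alpha}<1\},\qquad D_2^0=-D_1^0.$$
Then $h_1=-h_2=1-(1-|x_1|^{1+\alpha})^{1/(1+\alpha)}$ satisfies (1).

By Step 1 the solution is unique. It is therefore odd in $x_1$, and $C_1=C_2=0$. The maximum principle gives $u>0$ in $\Omega^+=\Omega\cap\{x_1>0\}$. It also gives $u\ge x_1-1$ in $\Omega$, so $u(2,0)\ge1$.

Both inclusions lie in $\{|x_2|\ge|x_1|^{1+\alpha}/(1+\alpha)\}$. Hence, for $0<t\le2$, the disc of radius $ct^{1+\alpha}$ about $(t,0)$ lies in $\Omega^+$. The gradient estimate for positive harmonic functions gives
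$$\Big|\frac{d}{dt}\log u(t,0)\Big|\le Ct^{-1-\alpha}.$$
Integrating from $t$ to $2$ yields $u(t,0)\ge e^{-A/t^\alpha}$. For $t<R$, the vertical segment from $(t,0)$ to $\partial D_1$ has length less than $1$, and $u$ vanishes at its upper end. The mean value theorem gives (10). ∎

For fixed $x_1=t$, the right side of (4) tends to zero with $\varepsilon$, while the right side of (10) is a positive constant. So (4) cannot hold throughout $\Omega_R$, and the remainder in (3) has the correct form.

In fact, take $t=A'|\log\varepsilon|^{-1/\alpha}$ with $A'$ a large constant. The right side of (10) is then at least $\sqrt\rho$, whereas that of (4) is $O(\rho|\log\varepsilon|^{(1+\alpha)/\alpha})=o(\sqrt\rho)$. Thus the range given for (4) in Theorem 1 is optimal up to a constant factor.

## 4. Other shapes

If a bounded remainder is enough, no assumption on the profile of the neck is needed. We replace $\beta$ by the one-inclusion comparison function of [BLY].

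**Theorem 3.** *In the setting of Section 1, drop (1) and allow the limiting inclusions to touch on any set. Then, for small $\varepsilon$,*
$$|\nabla u(z)|\le CM\Big(1+\frac1{I\,\delta(z')}\Big)\quad(z\in\Omega_R),\qquad\text{where } I=\int_{|x'|<R}\frac{dx'}{\delta(x')}.$$

*Proof.* Steps 1 and 2 still give $|u|\le M$ and $b-a\le CM/I$. Let $\omega$ be harmonic in $D\setminus\overline{D_1}$, with $\omega=0$ on $\partial D_1$ and $\omega=1$ on $\partial D$. It is $C^1$ up to the boundary [GT, Theorem 8.34], and $0\le\omega\le1$. By (S) with a fixed radius, $|\nabla\omega|\le C$ within a fixed distance of $D_1$. Hence $\omega\le C\operatorname{dist}(\cdot,D_1)$.

The maximum principle in $\Omega$ gives
$$a-2M\omega\le u\le b+2M\omega.$$
Take $r=c_1\delta(z')$ with $c_1$ small. As in Step 3, $B_r(z)$ meets at most one of the two graphs. On $B_r(z)\cap\Omega_{2R}$ the oscillation of $u$ is at most $b-a+CM\delta(z')$. Now apply (S). ∎

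This covers the other two theorems of [CLX]. In both cases Step 4 gives the bound outside the neck.

* **Contact of order $m\ge2$.** If $h_1-h_2\asymp|x'|^m$, then $1/I\asymp\rho_{n,m}$. Here $\rho_{n,m}$ is $\varepsilon^{1-(n-1)/m}$, $1/|\log\varepsilon|$ or $1$, according as $m>n-1$, $m=n-1$ or $m<n-1$. This gives [CLX, Theorem 1.7], with the bounded term restored.

* **Flat contact.** Suppose the $h_i$ are $C^2$ and vanish on an open set $\Sigma'\Subset\{|x'|<R\}$ containing $0'$. Then $\delta=\varepsilon$ on $\Sigma'$, and $\varepsilon\le\delta\le\varepsilon+C|x'|^2$ for $|x'|\le R$. Hence $I\ge c(|\Sigma'|/\varepsilon+1/\rho_{n,2})$, and
$$\|\nabla u\|_{L^\infty(\Omega_R)}\le\frac{CM}{|\Sigma'|+\varepsilon/\rho_{n,2}}.$$
The bounded term has been absorbed because the denominator is bounded. This is the estimate of [CLX, Theorem 1.4].

## 5. The blow-up rate is attained

The lower bound in [CLX] assumes that a certain functional of $\varphi$ stays away from zero. We show that the datum $\varphi=x_n$ always works. The dual function below goes back to Yun [Y]. Compactness and unique continuation are used for a similar purpose in [SW].

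**Theorem 4.** *In the setting of Theorem 1, let $\varphi=x_n$. Then, for small $\varepsilon$,*
$$\partial_nu(0',x_n)\ge c\rho/\varepsilon\qquad(|x_n|\le\varepsilon/2).$$

*Proof.* Let $q$ be the unique minimizer of $\int_D|\nabla\psi|^2$ among $\psi\in H$ with $\psi|_{D_1}-\psi|_{D_2}=1$, and let $E$ be its energy. Then
$$\int_D\nabla q\cdot\nabla\psi=E\,(\psi|_{D_1}-\psi|_{D_2})\qquad(\psi\in H).\tag{11}$$
Put $d_i=\operatorname{dist}(\cdot,D_i)$. We have $d_1+d_2\ge c\delta$ in $\Omega_R$, since the graphs are Lipschitz, and $d_1+d_2\ge c$ in $\Omega\setminus\Omega_R$. The competitor $\eta d_2/(d_1+d_2)$ has gradient at most $C/(d_1+d_2)$ in $\Omega$. Thus $E\le C(1+I)\le C/\rho$.

Truncating $q$ between its values on $D_2$ and $D_1$, and then subtracting a constant, gives a competitor with no larger energy. By uniqueness, $q$ attains its maximum on $D_1$ and its minimum on $D_2$. In particular $|q|\le1$.

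The function $q$ is harmonic in $\Omega$ and $C^1$ up to $\partial\Omega$. So $\sigma=-\Delta q$ is a measure in $D$, carried by $\partial D_1\cup\partial D_2$, nonnegative on $\partial D_1$ and nonpositive on $\partial D_2$. By (11), its masses there are $E$ and $-E$. By (7), and because $q\in H_0^1(D)$,
$$\int(u-x_n)\,d\sigma=\int_D\nabla q\cdot\nabla(u-x_n)=0.$$
Therefore
$$E\,(C_1-C_2)=\int|x_n|\,d|\sigma|.\tag{12}$$

Suppose the right side tends to zero along a sequence $\varepsilon\to0$. A subsequence of the functions $q$ converges weak-$*$ in $L^\infty(D)$ to some $q^0$. This limit is constant on each $D_i^0$, and the two constants differ by $1$.

Let $B$ be a small ball about the origin. By (5), on each compact subset of $B\setminus\{0\}$, the function $|x_n|$ has a positive lower bound on $\operatorname{supp}\sigma$, uniformly in $\varepsilon$. So $\sigma\to0$ on such subsets, and $q^0$ is harmonic in the connected set $B\setminus\{0\}$. By analyticity it cannot equal two different constants on nonempty open subsets. This contradiction and (12) show that
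$$C_1-C_2\ge c/E\ge c\rho.$$

Finally, let $V_\varepsilon(y)=(u(\varepsilon y)-C_2)/(C_1-C_2)$. By Theorem 1, $|\nabla V_\varepsilon|\le C$ on $\varepsilon^{-1}\Omega_R$. By the Hölder part of (S), these gradients are equicontinuous on bounded sets, up to the boundary. The rescaled necks converge locally to the slab $|y_n|<1/2$.

Every subsequential limit of $V_\varepsilon$ is therefore bounded and harmonic in the slab, with values $0$ and $1$ on its lower and upper faces. Its difference from $y_n+\frac12$ vanishes, by repeated odd reflection and Liouville's theorem. Hence $\partial_nV_\varepsilon(0',y_n)\to1$ uniformly for $|y_n|\le1/2$. For small $\varepsilon$ this gives
$$\partial_nu(0',x_n)\ge\frac{C_1-C_2}{2\varepsilon}\ge \frac{c\rho}{\varepsilon}.\qquad∎$$

## References

**[BLY]** E. S. Bao, Y. Y. Li and B. Yin, *Gradient estimates for the perfect conductivity problem*, Arch. Ration. Mech. Anal. 193 (2009), 195–226.

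**[CLX]** Y. Chen, H. Li and L. Xu, *The optimal gradient estimates for perfect conductivity problem with $C^{1,\alpha}$ inclusions*, arXiv:1912.05095 (2019). Journal version: Ann. Inst. H. Poincaré Anal. Non Linéaire 38 (2021), 953–979.

**[DX]** H. Dong and L. Xu, *Gradient estimates for the $p$-Laplacian perfect conductivity problem with partially flat and $C^{1,\gamma}$ inclusions*, arXiv:2601.09435 (2026).

**[DYZ]** H. Dong, Z. Yang and H. Zhu, *Asymptotics of the solution to the perfect conductivity problem with $p$-Laplacian*, Math. Ann. 390 (2024), 5005–5051; arXiv:2311.11541.

**[GT]** D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

**[LLBY]** H. Li, Y. Y. Li, E. S. Bao and B. Yin, *Derivative estimates of solutions of elliptic systems in narrow regions*, Quart. Appl. Math. 72 (2014), 589–596.

**[SW]** M. Sherman and B. Weinkove, *The perfect conductivity problem with arbitrary vanishing orders and non-trivial topology*, arXiv:2301.03682 (2023).

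**[Y]** K. Yun, *Estimates for electric fields blown up between closely adjacent conductors with arbitrary shape*, SIAM J. Appl. Math. 67 (2007), 714–730.
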